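\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Power sums and configurations on the torus]{Power sums and the cohomology ring of unordered configurations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Fn}{\mathcal{F}^n(E)}
\newcommand{\Cn}{\mathcal{C}^n(E)}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
We give a short proof of Pagaria's description of the rational cohomology ring of the space of $n$ unordered points on the torus, including the weights, the action of the mapping class group and formality. The proof compares the Kri\v z model with a free algebra on seven power sums. It does not assume the Betti numbers.
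\end{abstract}

\maketitle

\section*{Introduction}

Let $\Cn$ be the space of $n\geq 1$ distinct unordered points on a complex elliptic curve $E$. We prove that
\[
H^\bullet(\Cn;\Q)\cong H^\bullet(E;\Q)\otimes R/R^{\geq n},
\]
where $R$ is the free graded-commutative algebra on two generators of degree $2$ and one of degree $3$.

The cohomology of configurations in the plane goes back to Arnol'd \cite{Arn69,Arn70}. Kri\v z \cite{Kri94} and Totaro \cite{Tot96} gave a model for ordered configurations on a smooth projective variety, and F\'elix and Tanr\'e \cite{FT05} described its symmetric part. The Betti numbers of $\Cn$ were found by Drummond-Cole and Knudsen \cite{DCK17}, Maguire \cite{Mag16} and Schiessl \cite{Sch16}. The results that we reprove are due to Pagaria \cite{Pag20}:
\begin{itemize}
\item the weights and the mapping class group action (Theorem~\ref{thm:additive}),
\item the cup product (Theorem~\ref{thm:ring}; Remark~\ref{rem:exponent} corrects one exponent),
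\item rational formality (Corollary~\ref{cor:formal}).
\end{itemize}

Pagaria's proof, the only earlier one that we know for the ring, has three main steps. It decomposes the model into induced representations, shows that two families of products are non-zero by computing coefficients with a determinant, and uses the known Betti numbers to see that there are no other classes. We replace all three by one observation. The products of power sums that involve at most $n$ points form a basis of the symmetric part of the model, and a product of degree $k$ involves at most $k+1$ points. So there are no relations below degree $n$. Once the factor $H^\bullet(E)$ is removed, there is no cohomology from degree $n$ on, for dimension reasons.

Several ingredients are borrowed. The basis of orbit sums in Lemma~\ref{lem:basis} is that of \cite{FT05}; we include its proof. The passage from orbit sums to power sums is the classical triangularity argument for symmetric functions. The filtration by the number of points is used for ordered configurations in \cite{Pag20b}, and the factor $H^\bullet(E)$ is split off in \cite{Gor13,Pag20}. Our free algebra is, up to scaling, Haefliger's model \cite{Hae82} for the maps $E\to S^2$ of degree $n$. The comparison is therefore an algebraic counterpart of McDuff's scanning theorem \cite{McD75} in Church's stable range \cite{Chu12}; see also \cite{FT00,Aum23}. We do not use any of these results. Apart from textbook material, we rely only on the results of Totaro and Arnol'd stated in Section~\ref{sec:model}.

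Section~\ref{sec:model} also splits off the translations. Section~\ref{sec:power} treats the power sums. Section~\ref{sec:additive} deduces the additive structure, and Section~\ref{sec:ring} the product and formality.

\section{The Kri\v z model and the translations}\label{sec:model}

Cohomology has rational coefficients, algebras are graded-commutative, and $\gr$ refers to the weight filtration $W$. Let $\Fn\subset E^n$ be the space of ordered configurations. Then $\Cn=\Fn/\Sn$, and $H^\bullet(\Cn)=H^\bullet(\Fn)^{\Sn}$ by transfer.

The mapping class group $\SL(\Z)$ acts on $E\cong\mathbb{R}^2/\Z^2$ by group automorphisms, and hence on these spaces. Let $\V_1=H^1(E)$, with a basis $x,y$ such that $xy$ is the class of a point. Thus $H^\bullet(E)=\Lambda^\bullet\V_1$. The symmetric powers $\V_k=S^k\V_1$ are irreducible representations of $\SL(\Q)$. The word \emph{equivariant} refers to $\SL(\Z)$.

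For $h\in H^\bullet(E)$, let $h_i\in H^\bullet(E^n)$ be its pullback from the $i$-th factor, placed in bidegree $(\deg h,0)$. The \emph{Kri\v z model} $A$ is obtained from $H^\bullet(E^n)$ by adjoining generators $\omega_{ij}=\omega_{ji}$ of bidegree $(0,1)$, for $i\neq j$, subject to
\[
h_i\omega_{ij}=h_j\omega_{ij},\qquad
\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0.
\]
Its differential is given by $\dd h_i=0$ and $\dd\omega_{ij}=(x_i-x_j)(y_i-y_j)$. An element of bidegree $(p,q)$ has \emph{degree} $p+q$ and \emph{weight} $p+2q$. The group $\Sn$ permutes the indices, while $\SL(\Z)$ acts on the classes $h$ and fixes the $\omega_{ij}$.

\begin{thm}[{Totaro \cite{Tot96}; see also \cite{Gor17}}]\label{thm:totaro}
The Leray spectral sequence of $\Fn\subset E^n$ has second page $(A,\dd)$ and no later differentials. Its filtration is the weight filtration up to reindexing, and it gives an isomorphism of bigraded algebras
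\[
H^{p,q}(A,\dd)\cong \gr_{p+2q}H^{p+q}(\Fn).
\]
\end{thm}

By naturality of the spectral sequence, $\Sn\times\SL(\Z)$ preserves $W$ and commutes with this isomorphism.

The second page is computed in \cite{Tot96} as a sum over the set partitions $\pi$ of $\{1,\dots,n\}$:
\begin{equation}\label{eq:partitions}
A=\bigoplus_\pi\ \bigotimes_{S\in\pi}\bigl(H^\bullet(E)\otimes L_S\bigr).
\end{equation}
Here a class $h$ on the block $S$ stands for $h_i$ with any $i\in S$. The space $L_S$ is spanned by the products of the $\omega_{ij}$ along trees with vertex set $S$. It is the cohomology in degree $|S|-1$ of the ordered configurations of $S$ in the plane, so $L_{\{i\}}=\Q$ and $L_{\{i,j\}}=\Q\,\omega_{ij}$. By Arnol'd \cite{Arn70}, unordered configuration spaces of the plane have no rational cohomology above degree $1$. Hence
\begin{equation}\label{eq:arnold}
L_S^{\mathfrak{S}_S}=0\quad\text{for } |S|\geq 3.
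\end{equation}

The curve $E$ acts freely on $\Fn$ by translation. Put
\[
Y=\Fn/E\cong\mathcal{F}^{n-1}(E\setminus\{0\}),\qquad K=H^\bullet(Y)^{\Sn}.
\]

\begin{lemma}\label{lem:split}
There is an equivariant isomorphism of algebras and of mixed Hodge structures
\[
H^\bullet(E)\otimes K\cong H^\bullet(\Cn)
\]
that sends $x$ and $y$ to $\sum_i x_i$ and $\sum_i y_i$. Moreover $K^k=0$ for $k\geq n$.
\end{lemma}

\begin{proof}
The sum of the points and the projection define an algebraic map $\Fn\to E\times Y$. It commutes with $\SL(\Z)$, and with $\Sn$ acting trivially on $E$. It is the quotient by the finite group of translations by $n$-torsion points. Translations are homotopic to the identity, so by transfer the map is an isomorphism on cohomology. Now take $\Sn$-invariants.

Forgetting points one at a time presents $Y$ as a tower of $n-1$ fibre bundles. The fibres are punctured tori, which are homotopy equivalent to graphs. By the Serre spectral sequence and induction, the cohomology of $Y$ with any local coefficients vanishes above degree $n-1$.
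\end{proof}

\section{Power sums in the Kri\v z model}\label{sec:power}

\subsection{A free algebra}

\begin{definition}
Let $M$ be the free algebra on the seven generators
\[
p_x,\ p_y,\ p_{xy}\quad\text{of \emph{size} }1,\qquad
w_1,\ w_x,\ w_y,\ w_{xy}\quad\text{of \emph{size} }2,
\]
where $p_h$ has bidegree $(\deg h,0)$ and $w_h$ has bidegree $(\deg h,1)$. Its differential is given by $\dd p_h=0$ and
\begin{equation}\label{eq:d}
\begin{aligned}
\dd w_1&=np_{xy}-p_xp_y, &\qquad \dd w_x&=-p_xp_{xy},\\
\dd w_{xy}&=\tfrac12p_{xy}^2, & \dd w_y&=-p_yp_{xy}.
\end{aligned}
\end{equation}
The group $\SL(\Q)$ acts linearly through the subscripts. Define an equivariant map of bigraded algebras
\[
\Phi\colon M\to A^{\Sn},\qquad \Phi(p_h)=\sum_i h_i,\qquad \Phi(w_h)=\sum_{i<j}h_i\omega_{ij}.
\]
\end{definition}

The map $\Phi$ commutes with $\dd$. Indeed, $h_i(x_i-x_j)(y_i-y_j)$ is symmetric in $i,j$ and vanishes for $i=j$. Summing over all $i,j$ and halving gives
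\[
\dd\Phi(w_h)=\frac{(-1)^{\deg h}}{2}\sum_i h_i\bigl(nx_iy_i-x_i\Phi(p_y)-\Phi(p_x)y_i+\Phi(p_{xy})\bigr),
\]
and for $h=1,x,y,xy$ this is the image of the corresponding formula in \eqref{eq:d}.

Consider the following elements of $M$:
\[
a=w_x-\frac{p_xw_1}{n},\qquad
\bar a=w_y-\frac{p_yw_1}{n},\qquad
b=w_{xy}-\frac{(np_{xy}+p_xp_y)w_1}{2n^2}.
\]
The elements $a,\bar a$ span a copy of $\V_1$ in degree $2$ and weight $3$. The element $b$ is invariant, of degree $3$ and weight $4$. Let $R=\Q[a,\bar a]\otimes\Lambda(b)$ be the free algebra on them.

\begin{lemma}\label{lem:free}
We have $H(M)=\Lambda(p_x,p_y)\otimes R$.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, the elements $p_x,p_y,a,\bar a,b$ are cocycles. Together with $w_1$ and $\dd w_1$ they generate $M$ freely, because they arise from the original generators by a triangular substitution. The free algebra on $w_1$ and $\dd w_1$ has cohomology $\Q$, so the K\"unneth formula gives the claim.
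\end{proof}

\subsection{A basis of the invariants}

The size of a monomial of $M$ is the sum of the sizes of its factors. Let $M_{\leq n}$ be the span of the monomials of size at most $n$. By \eqref{eq:d} it is a subcomplex.

\begin{lemma}\label{lem:basis}
The map $\Phi\colon M_{\leq n}\to A^{\Sn}$ is an isomorphism of complexes.
\end{lemma}

\begin{proof}
Write $p_h(\{i\})=h_i$ and $w_h(\{i,j\})=h_i\omega_{ij}$. For a non-zero monomial $m=g_1\cdots g_r$ in the seven generators, we have
\begin{equation}\label{eq:expand}
\Phi(m)=\sum_{S_1,\dots,S_r}g_1(S_1)\cdots g_r(S_r),
\end{equation}
where $S_k$ runs over the subsets of $\{1,\dots,n\}$ whose cardinality is the size of $g_k$. Let $[m]$ be the part of this sum in which the $S_k$ are pairwise disjoint.

We first show that the $[m]$ with $m$ of size at most $n$ form a basis of $A^{\Sn}$. By \eqref{eq:partitions}, we have $A=\bigoplus_P A_P$, where $P$ runs over the set partitions with each block marked by one of $1,x,y,xy$. The group $\Sn$ permutes these summands. Each orbit therefore contributes to $A^{\Sn}$ the orbit sums of the vectors of $A_P$ fixed by the stabilizer of $P$.

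If $P$ has a block with at least three elements, the contribution is zero by \eqref{eq:arnold}. Otherwise $A_P$ is the line spanned by a product $g_1(S_1)\cdots g_r(S_r)$, where the $S_k$ are the blocks other than the singletons marked $1$. The orbits of such $P$ correspond to the unordered lists $g_1,\dots,g_r$ of total size at most $n$. The stabilizer acts on the line by permuting factors with the same $g_k$. It acts trivially exactly when no generator of odd degree is repeated, that is, when $m=g_1\cdots g_r\neq0$. In that case $[m]$ is a positive multiple of the orbit sum. So the $[m]$ form a basis.

Now let $m$ have size $s\leq n$. A term of \eqref{eq:expand} in which two of the sets meet involves fewer than $s$ indices. It lies in summands $A_P$ with more than $n-s$ singletons marked $1$. Hence the invariant element $\Phi(m)-[m]$ is a combination of the $[m']$ with $m'$ of size less than $s$. The matrix of $\Phi$ on $M_{\leq n}$ is thus unitriangular.
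\end{proof}

\begin{cor}\label{cor:range}
The map $H^k(M)\to H^k(A^{\Sn})$ is bijective for $k<n$.
\end{cor}

\begin{proof}
The size of each generator is at most its degree, except for $w_1$, which has size $2$ and degree $1$. Since $w_1^2=0$, a monomial of degree $k$ has size at most $k+1$. So the subcomplex $M_{\leq n}$ contains all elements of $M$ of degree less than $n$. In these degrees it has the same cocycles and coboundaries as $M$, and Lemma~\ref{lem:basis} applies.
\end{proof}

\section{The additive structure}\label{sec:additive}

\begin{thm}[{\cite[Theorem 3.3]{Pag20}}]\label{thm:additive}
In the Grothendieck ring of $\SL(\Q)$, the polynomial $\sum_{k,l}[\gr_lH^k(\Cn)]\,u^kv^l$ equals
\[
\bigl([\V_0]+[\V_1]uv+[\V_0]u^2v^2\bigr)
\Biggl(\sum_{i=0}^{\lfloor\frac{n-1}{2}\rfloor}[\V_i]u^{2i}v^{3i}
+\sum_{i=1}^{\lfloor\frac n2\rfloor-1}[\V_{i-1}]u^{2i+1}v^{3i+1}\Biggr).
\]
Taking dimensions gives $(1+uv)^2$ times the part of $(1+u^3v^4)/(1-u^2v^3)^2$ of degree less than $n$ in $u$.
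\end{thm}

The theorem follows from a statement that also records the products.

\begin{lemma}\label{lem:gr}
The map $\Phi$ induces an equivariant isomorphism of bigraded algebras $R/R^{\geq n}\cong\gr K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, Theorem~\ref{thm:totaro} and Lemma~\ref{lem:split}, the map induced by $\Phi$ on cohomology has the form
\[
\Lambda(p_x,p_y)\otimes R\longrightarrow\Lambda(x,y)\otimes\gr K,\qquad p_x\mapsto x,\quad p_y\mapsto y.
\]
It is bijective in degrees less than $n$ by Corollary~\ref{cor:range}. In these degrees it therefore carries the ideal $(p_x,p_y)$ onto the ideal $(x,y)$, and the map of quotients $R\to\gr K$ is bijective. In all other degrees $K$ vanishes, by Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The first factor comes from $H^\bullet(E)$ and the second from $\gr K\cong R/R^{\geq n}$. Indeed $R^{2i}\cong\V_i$ has weight $3i$, we have $R^1=0$, and for $i\geq1$ the space $R^{2i+1}=R^{2i-2}b\cong\V_{i-1}$ has weight $3i+1$.
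\end{proof}

\section{The multiplicative structure}\label{sec:ring}

A subscript $\SL(\Q)$ on an ideal indicates the smallest $\SL(\Q)$-stable ideal containing the listed elements.

\begin{thm}[{\cite[Theorem 4.1]{Pag20}}]\label{thm:ring}
For every $n\geq1$ there is an isomorphism of algebras
\[
H^\bullet(\Cn)\cong\Lambda^\bullet\V_1\otimes R/R^{\geq n}
\]
that respects the weight filtration and the action of the mapping class group. Here $R=S^\bullet\V_1[b]/(b^2)$, with $\V_1=\langle a,\bar a\rangle$ in degree $2$ and $b$ invariant of degree $3$. For $n\geq2$,
\[
R/R^{\geq n}=S^\bullet\V_1[b]\big/\bigl(a^{\lfloor\frac{n+1}{2}\rfloor},\ a^{\lfloor\frac n2\rfloor-1}b,\ b^2\bigr)_{\SL(\Q)}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:gr}, each $K^k$ has at most one weight and so equals $\gr K^k$. We may thus view the images of $a,\bar a,b$ as elements of $K$. Since $R$ is free, they define an equivariant map of filtered algebras $R\to K$, which kills $R^{\geq n}$. The associated graded of $R/R^{\geq n}\to K$ agrees with the isomorphism of Lemma~\ref{lem:gr} on generators, hence everywhere. So $R/R^{\geq n}\cong K$, and Lemma~\ref{lem:split} gives the first claim.

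For the presentation, note that the orbit of $a^i$ spans $S^i\V_1$. We have $2i\geq n$ exactly when $i\geq\lfloor\frac{n+1}{2}\rfloor$, and $2i+3\geq n$ exactly when $i\geq\lfloor\frac n2\rfloor-1$.
\end{proof}

\begin{remark}\label{rem:exponent}
In the arXiv text of \cite[Theorem 4.1]{Pag20}, the second relation is printed as $a^{\lfloor n/2\rfloor}b$. The exponent must be $\lfloor n/2\rfloor-1$, as Theorem 3.3 of that paper already requires. For $n=2$ the printed relation would leave a non-zero class $xyb$ of degree $5$ on a manifold of dimension $4$.
\end{remark}

\begin{cor}
The algebra $H^\bullet(\Cn)$ is generated by the classes $x,y,a,\bar a,b$, which have degree at most $3$. Its mixed Hodge structure is the direct sum of the pure Hodge structures $H^j(E)\otimes K^k$.\qed
\end{cor}

\begin{cor}[{\cite[Corollary 4.3]{Pag20}}]\label{cor:formal}
For every $n\geq 1$, the space $\Cn$ is rationally formal.
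\end{cor}

\begin{proof}
Let $\APL$ denote Sullivan's rational polynomial forms. By transfer and Lemma~\ref{lem:split}, the maps
\[
\APL(\Cn)\longrightarrow\APL(\Fn)^{\Sn}\longleftarrow\APL(E)\otimes\APL(Y)^{\Sn}
\]
are quasi-isomorphisms. The torus is formal, so it suffices to treat a minimal model $N$ of $\APL(Y)^{\Sn}$. We have $N^0=\Q$ and $H(N)=K\cong R/R^{\geq n}$.

Choose cocycles representing $a,\bar a,b$. They define a map of differential algebras $(R,0)\to N$ that is bijective on cohomology in degrees less than $n$. Let $C$ be a complement of the cocycles in $N^{n-1}$. Then $I=C\oplus N^{\geq n}$ is a differential ideal, and it is acyclic because $H^{\geq n}(N)=0$. Both maps in
\[
N\longrightarrow N/I\longleftarrow (R/R^{\geq n},0)
\]
are therefore quasi-isomorphisms.
\end{proof}

\end{document}
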